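\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Memory effects in a hopping insulator with an arbitrary slow environment: When relaxation must produce a dip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that equilibration of a slow environment lowers the dc conductance of a Miller--Abrahams network, and we give an exact formula for the loss. The environment may have any density and any internal interactions, and may couple with any strength to any number of hopping sites. In a two-dip experiment, equilibration at the new gate voltage produces a dip whatever the earlier history. The old feature remains a dip for separated two-state aggregates, but interacting aggregates can turn it into a peak. The peak cannot exceed the conductance of a sample with twice the density of states, and this bound is sharp.
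\end{abstract}
\maketitle

\paragraph{Introduction --}

Many hopping insulators, when held at a fixed gate voltage, slowly develop a conductance minimum at that voltage \cite{BenChorin,Martinez,OP,Grenet}. This memory dip is seen in fast gate scans. If the voltage is then moved, a second dip grows while the first one fades. Such two-dip experiments are reviewed in \cite{AOI}.

Existing theories trace the dip to a loss of states near the Fermi level. In the \textit{intrinsic} picture the loss is a slowly forming Coulomb gap \cite{Yu,LM}. In the \textit{polaron} picture, slow fluctuators adjust to the occupation of nearby hopping sites and push their levels away from the Fermi level. The fluctuators may be structural defects \cite{Burin08} or many-electron aggregates, as proposed by Kozub, Galperin, Vinokur, and Burin \cite{Kozub}; see also \cite{Burin10}. Reference~\cite{Kozub} estimates the dip from the fraction of sites whose polaron shift exceeds their excitation energy. It also derives the time at which the two dips are equal. That time was later found to be set largely by the protocol \cite{GD}.

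Two steps in these arguments are uncontrolled. The polaron calculations keep only the first order in the density of independent fluctuators. In both pictures, the conductance is inferred from the \textit{mean} density of states (DOS). Yet a fluctuator shared by several sites correlates their levels, and correlations can shift a percolation threshold drastically at fixed mean density \cite{BY}. As far as we know, even the sign of the effect has not been proved in any generality. The review \cite{AOI} notes that it is not obvious a priori and supports it by qualitative arguments.

We will show that neither step is needed. We compare the full joint distribution of the levels with that of an unrelaxed sample, with no small parameter. The main results are the bounds (\ref{main}) and the identity (\ref{exact}), which is the exact form of the estimate of Ref.~\cite{Kozub}. We then apply the method to the two-dip protocol. The current-carrying electrons are assumed to interact only through the environment, except in one ground-state result where their direct interaction is kept.

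\paragraph{Main concepts --}

Consider a sample of any finite size. Its localized centers have positions $x$ and bare energies $\phi$. They form a Poisson set $X$ with constant DOS $g$ in a finite band. The slow environment has finitely many states $s$, and
\begin{equation}\label{ham}
\mathcal H=E(s)+\sum_i n_i(\ve_i-\mu),\quad \ve_i=\phi_i+u(x_i,s).
\end{equation}
Here $n_i=0,1$, and the gate controls the chemical potential $\mu$. The functions $E$ and $u$ are arbitrary but independent of $X$. We choose $U$ so that $|u|\le U/2$. Thus $s$ can describe any number of interacting two-level defects, chessboard clusters, or electrons trapped off the conducting network. Variables that have stayed frozen since a rapid quench, in a state independent of $X$, simply restrict the set of $s$.

We treat centers with $|\phi-\mu|>\Theta$ as strictly filled or strictly empty and call them \textit{inert}. The cutoff $\Theta$ may be arbitrarily large, and we estimate its effect below. Transport involves the levels in an interval $I$, which contains the hopping band during the scan. We assume that $I$, widened by $U/2$ on each side, lies within $\Theta$ of the chemical potential at which the sample is equilibrated. We also assume that the band contains inert intervals of length $|I|$ on both sides.

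Let $\omega$ be the set of points $z_i=(x_i,\ve_i)$ with $\ve_i\in I$. A fast scan changes $\mu$ but leaves $s$, and hence $\omega$, unchanged. The conductance $G(\omega)$ is that of the Miller--Abrahams network \cite{SE}, with bonds
\begin{equation}\label{bond}
c_{ij}\propto \exp\Big(-\frac{2r_{ij}}{\ell}-\frac{|\ve_i-\mu|+|\ve_j-\mu|+|\ve_i-\ve_j|}{2T}\Big)
\end{equation}
and with bounded positive bonds from each site to the two contacts. Here $\ell$ is the localization length. The values of $\mu$ and $T$ in Eq.~(\ref{bond}) are those of the measurement and may differ from those of the preparation. By Rayleigh's principle, adding a site cannot lower the conductance:
\[
D_zG(\omega)\equiv G(\omega+z)-G(\omega)\ge0 .
\]
Let $\Phi$ denote any function with $D_z\Phi\ge0$ that grows at most linearly with the number of sites. Examples are $G$ and the indicator of the event $G>G_*$.

Write $\Pi[\rho]$ for a Poisson set with DOS $g\rho(\ve)$ on $I$. We use the standard notion of stochastic domination,
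\begin{equation}\label{order}
\omega\preceq\omega' \iff \av{\Phi(\omega)}\le\av{\Phi(\omega')}\ \text{for all }\Phi ,
\end{equation}
where the average is over the disorder and the state of the environment. If $s$ is independent of $X$, as it is just after a quench, then $\omega$ is distributed as $\Pi[1]$. The baseline of the dip is therefore $G_0=\av{G(\Pi[1])}$.

Our method is to replace the conducting levels, one at a time, by copies of remote levels. It combines two standard tools, Russo's differentiation formula \cite{Russo} and the Mecke formula \cite{LP},
\begin{equation}\label{mecke}
\Big\langle\sum_{y\in X}h(y,X-y)\Big\rangle=g\int dy\,\av{h(y,X)} ,
\end{equation}
which holds for any integrable $h$. Let $P(s|X)$ be the probability of the state $s$ at the time of the scan. For the moment the history is arbitrary.

Choose disjoint intervals $B_r=I+d_r$ in the band, none closer than $U/2$ to $I$, and functions $0\le a_r(\ve)\le1$. Give each center $(x,\ve+d_r)$ with bare energy in $B_r$ a \textit{copy} $(x,\ve)$, independently and with probability $a_r(\ve)$. The copies form the set $\Pi[a]$ with $a=\sum_ra_r$. No center gives both a copy and a point of $\omega$. Also give every center an independent label, uniform on $[0,1]$. Neither copies nor labels influence $s$. Let $\eta_\theta(X,s)$ consist of the points of $\omega$ with labels above $\theta$ and the copies with labels below $\theta$. Then $\eta_0=\omega$ and $\eta_1=\Pi[a]$.

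The average of $\Phi(\eta_\theta)$ over the labels is a polynomial in $\theta$. Its derivative is the sum of $D_z\Phi$ over all copies $z$, minus the same sum over all points $z$ of $\omega$. Each term is evaluated on $\eta_\theta$ with its own center left out, and is averaged over the remaining labels. We multiply by $P(s|X)$, sum over $s$, and apply Eq.~(\ref{mecke}) to both sums. In the second sum we change variables from $\phi$ to $\ve=\phi+u(x,s)$ at fixed $s$. Integration over $\theta$ gives
\begin{multline}\label{exch}
\av{\Phi(\Pi[a])}-\av{\Phi(\omega)}=g\int_0^1\! d\theta\int\! dz\\
\times\Big\langle\sum_s\big[A_z(s)-W_z(s)\big]\,D_z\Phi\big(\eta_\theta(X,s)\big)\Big\rangle ,
\end{multline}
where $z=(x,\ve)$ runs over the sample and over $I$, and
\begin{align}
A_z(s)&=\sum_r a_r(\ve)\,P\big(s\,|\,X+(x,\ve+d_r)\big),\nonumber\\
W_z(s)&=P\big(s\,|\,X+(x,\ve-u(x,s))\big).\label{AW}
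\end{align}
The same nonnegative factor $D_z\Phi$ multiplies both weights. Consequently $W_z\le A_z$ implies $\omega\preceq\Pi[a]$, and the reverse inequality implies $\Pi[a]\preceq\omega$. All the complexity of the network is contained in a factor whose sign is known.

Now let the environment be in equilibrium at $T>0$, and count energies from the chemical potential at which it was prepared. An extra inert empty center leaves the Gibbs distribution $P_0(s)=P(s|X)$ unchanged. An extra inert filled center at $x$ changes it to
\begin{equation}\label{P1}
P_1(s)=P_0(s)\,e^{-\Lambda/T},\qquad \Lambda=u(x,s)-\bar u(x),
\end{equation}
where $e^{-\bar u/T}=\sum_sP_0(s)e^{-u(x,s)/T}$. The quantity $\Lambda$ is the many-body polaron shift. It is the difference between the energy of adding an electron with the environment frozen and the free energy of adding it with the environment relaxing. Since $\bar u$ lies between the extreme values of $u$, we have $|\Lambda|\le U$.

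An extra center that is not inert multiplies the weight of $s$ by $1+e^{-[\phi+u(x,s)]/T}$. After normalization,
\begin{equation}\label{mix}
P\big(s|X+(x,\phi)\big)=(1-\nu)P_0(s)+\nu P_1(s),
\end{equation}
with $\nu=f(\phi+\bar u)$ and $f(y)=1/(1+e^{y/T})$. Setting $\phi=\ve-u(x,s)$ and writing $f$ for $f(\ve)$, we obtain
\begin{equation}\label{harm}
W_z(s)=P_0\,\frac{1+e^{-\ve/T}}{1+e^{(\Lambda-\ve)/T}}=\Big(\frac{1-f}{P_0}+\frac{f}{P_1}\Big)^{-1}.
\end{equation}
This is a \textit{harmonic} mean of $P_0$ and $P_1$. Take $B_0$ among the inert empty centers with $a_0=1-f$, and $B_1$ among the inert filled centers with $a_1=f$. Then $a=1$, and
\[
A_z(s)=(1-f)P_0+fP_1
\]
is the corresponding \textit{arithmetic} mean. The ratio of the two means is $A_z/W_z=1+4f(1-f)\sinh^2(\Lambda/2T)$. Hence $W_z=(1-q)A_z$, where
\begin{equation}\label{q}
q(\ve,\Lambda)=\frac{\sinh^2(\Lambda/2T)}{\cosh^2(\ve/2T)+\sinh^2(\Lambda/2T)} .
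\end{equation}

Since $q\ge0$, we have $W_z\le A_z$. Since also $q(\ve,\Lambda)\le q(\ve,U)$, multiplying both $a_r$ by $1-q(\ve,U)$ reverses this inequality. We have thus proved
\begin{equation}\label{main}
\Pi[1-q(\ve,U)]\;\preceq\;\omega\;\preceq\;\Pi[1].
\end{equation}
For $\Phi=G$, Eq.~(\ref{exch}) gives the dip itself:
\begin{multline}\label{exact}
G_0-\av{G}=g\int_0^1\! d\theta\int\! dz\\
\times\Big\langle\sum_sA_z(s)\,q(\ve,\Lambda)\,D_zG(\eta_\theta)\Big\rangle .
\end{multline}

So $\av G\le G_0$ at every point of the scan, for every sample size and every environment. The inequality is strict whenever $u$ depends on $s$ in a region of positive volume. Indeed, $q>0$ there for some $s$, and $D_zG>0$ when $\eta_\theta$ is empty, which has positive probability. The bounds hold for the whole distribution of $G$ over samples, and for the conductivity itself whenever it is self-averaging. The lower bound locates the dip. Since $q(\ve,U)\le e^{(U-|\ve|)/T}$, the unrelaxed statistics are restored once the hopping band is farther than $U$ plus a few $T$ from the prepared Fermi level.

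The cutoff $\Theta$ is harmless. Without it, Eq.~(\ref{mix}) holds for all centers. For $\phi<-\Theta$ it gives $P\ge P_1/(1+\delta)$, and for $\phi>\Theta$ it gives $P\ge P_0/(1+\delta)$, where $\delta=e^{-(\Theta-U/2)/T}$. Use two intervals on each side, with weights $(1+\delta)f/2$ below and $(1+\delta)(1-f)/2$ above. Then $\omega\preceq\Pi[1+\delta]$, with an exponentially small $\delta$.

We can also bound the depth of the dip uniformly in the sample size. Suppose that, besides the common environment, each center has an aggregate of its own. These are drawn independently from one ensemble and coupled to nothing else, as in the contact approximation of Ref.~\cite{Kozub}. Summing over the states of such an aggregate shifts $\phi$ by a constant, which we include in the bare energy. Equation~(\ref{main}) then applies to the levels $\phi+u(x,s)$, in an interval wider than $I$ by the range of the contact shifts.

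Given these levels, the private aggregates displace them independently, each with a law that depends only on the level being displaced. Averaging $\Phi$ over the displacements gives another function with $D_z\Phi\ge0$, so the domination is preserved. Independent displacements turn $\Pi[1]$ into a Poisson set. Its relative DOS is $\sum_sW_z(s)$, computed for one aggregate and averaged over the ensemble. Therefore
\begin{equation}\label{contact}
\omega\preceq\Pi[\rho_c],\qquad \rho_c(\ve)=1-\av{q(\ve,\Lambda)}_c ,
\end{equation}
where $\av{\cdot}_c$ uses the weight $A_z$ of a single aggregate. Whatever the common environment is, the dip is at least as deep as that of the independent polarons alone.

Keeping each site with probability $\bar\rho$ keeps each bond with probability at most $\bar\rho$. Use the potentials of the full network as a trial function in Dirichlet's principle for the thinned one. This shows that
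\begin{equation}\label{depth}
\av G\le G_0\max_{\ve\in I}\rho_c(\ve).
\end{equation}
For nontrivial aggregates the last factor is below one and does not depend on the sample size.

The upper bound in Eq.~(\ref{main}) survives a direct interaction between the electrons if the sample is prepared in its ground state. Add any pair interaction to Eq.~(\ref{ham}), include it in the levels $\ve_i$, and let $\omega$ contain only centers that are not inert. Degeneracies are resolved by a fixed rule. Suppose an extra center at $x$ has occupation $\sigma$ in the ground state. The rest of the system is then in the ground state that it would have with an inert center of occupation $\sigma$ at $x$. So the other levels, and hence $\eta_\theta$, depend on the extra bare energy only through $\sigma$. The level of the extra center is its bare energy plus a shift that, for given $\sigma$, is independent of that energy.

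Stability requires $\ve\le0$ for $\sigma=1$ and $\ve\ge0$ for $\sigma=0$. Choose $a_1=1$ for $\ve<0$ and $a_0=1$ for $\ve>0$, and set them to zero otherwise. In $d\av\Phi/d\theta$, the two Mecke integrals for each $\sigma$ now have the same integrand, and the one from $\omega$ runs over a subset of the energies. Hence $\omega\preceq\Pi[1]$ again. A network built on the ground-state levels of a Coulomb glass conducts no better than the Poisson network with the same bond function.

\paragraph{Discussion --}

Let us first make contact with Ref.~\cite{Kozub}. As $T\to0$, the function $q$ tends to one for $|\Lambda|>|\ve|$ and to zero for $|\Lambda|<|\ve|$. This is the polaron-gap rule used there. Equation~(\ref{exact}) shows that the rule is exact for any environment, provided that $\Lambda$ is the full relaxation energy and each site is weighted by its importance $D_zG$.

As a check, take dilute two-state aggregates with density $\mathcal N$ per unit volume and energy, and with coupling $e^2/\kappa R$ at distance $R$. The condition $|\Lambda|>|\ve|$ holds on an interval of aggregate energies of length $e^2/\kappa R-|\ve|$. Integrating over $R$, we find to first order in $\mathcal N$ that $1-\rho_c=(2\pi/3)\mathcal N(e^2/\kappa)^3/\ve^2$. These are the inverse-square wings of Ref.~\cite{Kozub}.

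Now we turn to the two-dip experiment. The chemical potential is stepped from $\mu_1$ to $\mu_2>\mu_1$; a downward step is treated in the same way. Let $I_1$ and $I_2$ be transport intervals of length $|I|$ near the two values. We take the dips to be well separated, $\mu_2-\mu_1\ge2\Theta+|I|$.

Consider the new dip first. Allow any history with $\mu\le\mu_1$ before the step. Afterwards, let some variables stay frozen while the others equilibrate. The centers above $\mu_1+\Theta$ were inert and empty, so they did not influence the frozen variables. Condition on the frozen values and on the centers below $\mu_1+\Theta$. Those centers are now inert and filled, and only add to $E(s)$. The remaining centers are still Poisson, and $B_1$ fits between $\mu_1+\Theta$ and $\mu_2-\Theta$. Therefore Eq.~(\ref{main}) holds in $I_2$, with energies counted from $\mu_2$. The new feature is a dip whatever the earlier history.

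The old feature behaves differently. Assume equilibrium at $\mu_1$, followed by arbitrary kinetics at $\mu_2$ in which an inert center acts only through its position and occupation. Let $P_{01}(s)$ and $P_{11}(s)$ be the distributions of the \textit{final} state in the presence of an extra center at $x$. In both cases this center is filled after the step. Before the step it was strictly empty for $P_{01}$ and strictly filled for $P_{11}$. These two histories are realized by an interval between $\mu_1+\Theta$ and $\mu_2-\Theta$, and by an interval below $\mu_1-\Theta$.

A center whose level lies in $I_1$ is filled after the step, and Eq.~(\ref{mix}) describes it before the step. Since the evolution is linear in the initial distribution,
\begin{equation}\label{old}
W_z(s)=(1-\nu)P_{01}(s)+\nu P_{11}(s),
\end{equation}
with $\nu=f(\ve-\mu_1-\Lambda)$. Here $\Lambda=u(x,s)-\bar u(x)$ compares the final state with the equilibrium at $\mu_1$. For the weights $1-f$ and $f$, where $f=f(\ve-\mu_1)$, we get
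\[
A_z-W_z=(f-\nu)(P_{11}-P_{01}).
\]
With Eq.~(\ref{exch}), this is an exact formula for the old dip at any time. The dip vanishes when the environment has forgotten which centers were filled. Its sign, however, is no longer fixed. Giving both intervals the weight one makes $A_z=P_{01}+P_{11}\ge W_z$, so in $I_1$
\begin{equation}\label{two}
\omega\preceq\Pi[2].
\end{equation}
In Eq.~(\ref{bond}), doubling $g$ is equivalent to doubling $T$ and the energy interval. Apart from the prefactor, the conductance near the old voltage thus never exceeds that of an unrelaxed sample at temperature $2T$.

The factor two cannot be improved. Set $\mu_1=0$, and attach to each center a unit with three states:
\[
\begin{array}{c|ccc}
 & \alpha & \beta & \gamma\\ \hline
E & L & 0 & 6L\\
u & 0 & 3L & -4L
\end{array}
\]
where $L\gg T$. To fit this into Eq.~(\ref{ham}), divide the sample into cells with one unit each. As the cells shrink, the probability that any cell contains two centers tends to zero, and the levels become independent.

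In equilibrium, a center with $\phi\le-2L$ is filled and its unit is in $\alpha$. A center with $\phi\ge0$ is empty and its unit is in $\beta$. In both cases all other configurations lie higher by at least $L$. After the step, let transitions to and from $\alpha$ be frozen while $\beta$ and $\gamma$ equilibrate. A newly filled center drives its unit from $\beta$ to $\gamma$, which gains the energy $L$.

The interval $[-4L,-2L]$ then receives two families of levels. One has $\phi\in[-4L,-2L]$ and the state $\alpha$. The other has $\phi\in[0,2L]$ and the state $\gamma$. The DOS in this interval is $2g$, up to a relative error of order $e^{-L/T}$, and Eq.~(\ref{two}) is saturated. A scan shows a \textit{peak} next to the old voltage, on the side away from the new one. The unit can be built from two ordinary two-state aggregates, a slow one with coupling $3L$ and a faster one with coupling $-7L$. Their mutual interaction must exclude the state in which only the faster one is switched.

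No such peak can occur for separated two-state aggregates. Suppose that the aggregates do not interact and that their regions of influence do not overlap. Each region may contain any number of centers. Consider one aggregate, with shifts $u_0(x)$ and $u_1(x)$, and let the electrons follow it adiabatically. The free-energy difference between its states is
\[
\Delta=E(1)-E(0)+\sum_i\big[F(\phi_i+u_1-\mu)-F(\phi_i+u_0-\mu)\big],
\]
where $F(y)=-T\ln(1+e^{-y/T})$. For inert centers the bracket is $u_1-u_0$ or zero. The probability $p(X)$ of state 1 starts from a value independent of $X$ and obeys
\[
\dot p=\Gamma_+(\Delta)(1-p)-\Gamma_-(\Delta)\,p .
\]
We require only that $\Gamma_+$ be nonincreasing and $\Gamma_-$ nondecreasing. The protocol $\mu(t)$ is arbitrary.

Because $F$ is concave, changing a bare energy by $u_1-u_0$ cannot raise $\Delta$ at any time. By comparison of the two rate equations, it cannot lower $p$. Now let $\eta_\theta$ be obtained by shifting the centers with labels below $\theta$ by $u_1$ and the others by $u_0$. Then $\av{\Phi(\omega)}-\av{\Phi(\Pi[1])}=\av{p(X)[\Phi(\eta_1)-\Phi(\eta_0)]}$. The steps that led to Eq.~(\ref{exch}) turn this into
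\begin{multline}\label{twostate}
g\int_0^1\! d\theta\int\! dz\,\big\langle D_z\Phi(\eta_\theta)\big[p(X+(x,\ve-u_1))\\
-p(X+(x,\ve-u_0))\big]\big\rangle\le0 .
\end{multline}
Different regions are independent, so we can apply this inequality to them one after another. Hence $\omega\preceq\Pi[1]$ at all times and for every gate protocol.

In this class the crossing time is also under control. Assume detailed balance and $\Gamma_++\Gamma_-=1/\tau$, with $\tau$ fixed for each aggregate. Let $t_w$ be the time spent at $\mu_1$ and $t$ the time since the step. Then $p$ is a mixture of its initial value and its equilibrium values at $\mu_1$ and $\mu_2$. The last two have the weights
\[
y_1=e^{-t/\tau}(1-e^{-t_w/\tau}),\qquad y_2=1-e^{-t/\tau}.
\]
For $\ve\in I_k$, only the equilibrium value at $\mu_k$ contributes to Eq.~(\ref{twostate}), since the extra center is inert at the other voltage. The levels of a region in $I_k$ therefore have their equilibrium distribution with probability $y_k$, and are Poisson otherwise. It follows that the old dip fades monotonically and the new one grows monotonically, so their depths cross exactly once.

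Let the times $\tau$ be drawn independently from a density $\mathcal P(\tau)$, unrelated to the other parameters. The depth of each dip is then an increasing function of the mean of its $y_k$. If the two gate voltages are statistically equivalent, so that these functions coincide, the crossing time solves
\begin{equation}\label{cross}
\int d\tau\,\mathcal P(\tau)\,(y_1-y_2)=0 .
\end{equation}
With the exponentials replaced by steps, this is the condition used in Ref.~\cite{Kozub}. Here it holds for any coupling strength and any depth of the dips.

Some questions remain open. We have not treated the direct interaction between the carriers at nonzero preparation temperature, which matters in the Efros--Shklovskii regime. We do not know whether overlapping but noninteracting aggregates can invert the old dip. Nor have we calculated $\mathcal P(\tau)$ or its temperature dependence.

In summary, for the model (\ref{ham}) we have established the following:
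(i) equilibration of an arbitrary slow environment lowers the conductance at every point of a fast scan, by the exact amount (\ref{exact});
(ii) independent contact polarons give a lower bound on the depth of the dip, uniformly in the sample size;
(iii) the new feature in a two-dip experiment is a dip whatever the earlier history;
(iv) the old feature can become a peak, limited sharply by a doubling of the DOS;
(v) separated two-state aggregates never produce such a peak, so its observation above the baseline would rule them out as the sole source of the memory.

\begin{thebibliography}{99}
\bibitem{BenChorin} M. Ben-Chorin, Z. Ovadyahu, and M. Pollak, Phys. Rev. B \textbf{48}, 15025 (1993).
\bibitem{Martinez} G. Martinez-Arizala \textit{et al.}, Phys. Rev. Lett. \textbf{78}, 1130 (1997).
\bibitem{OP} Z. Ovadyahu and M. Pollak, Phys. Rev. Lett. \textbf{79}, 459 (1997).
\bibitem{Grenet} T. Grenet, J. Delahaye, M. Sabra, and F. Gay, Eur. Phys. J. B \textbf{56}, 183 (2007).
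\bibitem{AOI} A. Amir, Y. Oreg, and Y. Imry, Annu. Rev. Condens. Matter Phys. \textbf{2}, 235 (2011), Secs. V and VI; arXiv:1010.5767.
\bibitem{Yu} C. C. Yu, Phys. Rev. Lett. \textbf{82}, 4074 (1999).
\bibitem{LM} E. Lebanon and M. M\"uller, Phys. Rev. B \textbf{72}, 174202 (2005).
\bibitem{Burin08} A. L. Burin, V. I. Kozub, Y. M. Galperin, and V. Vinokur, J. Phys.: Condens. Matter \textbf{20}, 244135 (2008).
\bibitem{Kozub} V. I. Kozub, Y. M. Galperin, V. Vinokur, and A. L. Burin, Phys. Rev. B \textbf{78}, 132201 (2008); arXiv:0805.3840.
\bibitem{Burin10} A. L. Burin, arXiv:1007.1043.
\bibitem{GD} T. Grenet and J. Delahaye, arXiv:1105.0984.
\bibitem{BY} B. B{\l}aszczyszyn and D. Yogeshwaran, arXiv:1105.4293.
\bibitem{SE} A. Miller and E. Abrahams, Phys. Rev. \textbf{120}, 745 (1960); B. I. Shklovskii and A. L. Efros, \textit{Electronic Properties of Doped Semiconductors} (Springer, Berlin, 1984).
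\bibitem{Russo} L. Russo, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{56}, 229 (1981).
\bibitem{LP} G. Last and M. Penrose, \textit{Lectures on the Poisson Process} (Cambridge University Press, 2017), Chaps. 4 and 5.
\end{thebibliography}
\end{document}
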